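# Filamentation in two-dimensional ideal fluids: a dynamical Liouville theorem, and Yudovich's conjecture for smooth perturbations of shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth Euler flow in a periodic channel whose vorticity has no interior critical point is either a stationary shear flow, or the time averages of $\|\nabla\omega\|_{L^1}$ diverge. No smallness, symmetry or genericity is assumed. On the channel and on the torus, the same divergence holds for every datum that is isovortical to a shear flow with almost everywhere nonzero vorticity gradient and has a different energy. Hence every shear flow, stable or not, has $C^\infty$-small perturbations with unbounded vorticity gradient. We also disprove the heteroclinics conjecture of Lan and Li in $H^s$, $s>3$.

## 1. Introduction

Let $M$ be the channel $\mathbb T_\ell\times[0,1]$ or the torus $\mathbb T_\ell\times\mathbb T_1$, where $\mathbb T_\ell=\mathbb R/\ell\mathbb Z$. We study
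$$\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u_2|_{\partial M}=0,$$
with vorticity $\omega=\partial_1u_2-\partial_2u_1$. After a Galilean transformation, $\int_Mu=0$. Then $u=\nabla^\perp\Delta^{-1}\omega$, with Dirichlet conditions in the channel. Unless stated otherwise, data are smooth up to the boundary, so solutions are smooth for all $t\in\mathbb R$. A *shear flow* is a field $(U(x_2),0)$.

### Two problems and what is known

**Loss of smoothness.** Yudovich [Y, MSY] conjectured that the vorticity gradient grows without bound for a substantial set of flows, including arbitrarily small perturbations of every steady flow.

The strongest general result is due to Alazard and Said [AS], building on Koch [K]. On the torus, for $X=W^{1,p}$ with $p>2$, $X=C^1$, or $X=H^s$ with $s>1$, a dense $G_\delta$ set of vorticities in $X$ has unbounded $X$-norm. The perturbation is small only in the norm that is shown to grow. So this does not give gradient growth from $C^\infty$-small perturbations, and it does not decide the fate of a given datum.

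Other mechanisms use:

- vorticity that varies along a wall [Y, MSY, N, KS];
- proximity to a stable steady state [DEJ, JYZ];
- inviscid damping for Gevrey perturbations of monotone shear flows [BM, IJ, MZ].

Nonlinear damping near non-monotone shear flows remains open [HIZ]. To my knowledge, so was gradient growth under $C^\infty$-small perturbations of a general shear flow on the torus.

**Rigidity.** Hamel and Nadirashvili [HN] proved that steady channel flows without stagnation points are shear flows. Drivas and Nualart [DN] extended this to laminar steady flows, and in particular to those whose vorticity has no critical points. Travelling waves near Poiseuille flow and related profiles were excluded in [CEW, GXX]. These results do not exclude time-periodic, quasi-periodic or other unsteady solutions that stay uniformly smooth.

### Results

We say that a solution **filaments** if
$$\lim_{T\to\infty}\ \inf_{s\in\mathbb R}\ \frac1T\int_s^{s+T}\|\nabla\omega(t)\|_{L^1(M)}\,dt=\infty .$$
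Then every $L^p$ norm of $\nabla\omega$ is unbounded in both time directions. By the coarea formula, $\|\nabla\omega\|_{L^1}$ is the integral of the lengths of the vorticity level sets.

**Theorem 1.** *Let $M$ be the channel, and suppose $\omega_0$ has no critical point in the interior of $M$.*

*(a) Either $u_0$ is a shear flow, or the solution filaments.*

*(b) Suppose in addition that $\omega_0$ is constant on each wall and $\nabla\omega_0\neq0$ there. If $u_0$ is not a shear flow, then $\sup_{0\le s\le t}\|\omega(s)\|_{H^2}\ge c\,t^{1/3}$ for some $c>0$ and all $t>0$.*

Part (a) applies to every datum in a $C^2$ neighbourhood, in velocity, of Poiseuille flow. That neighbourhood therefore contains no smooth periodic or quasi-periodic solutions other than shear flows. The topology is sharp, since such solutions exist in every $C^{2-\epsilon}$ neighbourhood [DN].

Next let $F(x_2)$ be a smooth shear vorticity with $F'\ne0$ almost everywhere. Its isovortical leaf is
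$$\mathcal O_F=\{F\circ H_2:\ H=(H_1,H_2)\text{ an area-preserving diffeomorphism isotopic to the identity}\}.$$

**Theorem 2.** *Let $M$ be the channel or the torus, and let $\omega_0\in\mathcal O_F$.*

*(a) Either the solution filaments, or the $L^2$ closure of $\{\omega(t)\}$ contains $F(x_2-h_0)$ for a constant $h_0$. In the channel, $h_0=0$.*

*(b) The solution filaments whenever its kinetic energy differs from that of $F$. This condition holds on a $C^\infty$-open and dense subset of $\mathcal O_F$.*

*(c) On the torus, the solution with $\omega_0=F(x_2+f(x_1))$ filaments for every nonconstant smooth $f:\mathbb T_\ell\to\mathbb R$.*

**Corollary 3.** *Every smooth shear flow on the channel or the torus is a $C^\infty$ limit of data whose solutions filament. On the torus these data can be taken real-analytic.*

Lan and Li [LL, L] conjectured that, in $H^s(\mathbb T^2)$ with $s\ge3$, every steady vorticity $\Omega$ with an unstable eigenvalue is joined to $-\Omega$ by heteroclinic orbits. Their main example is Kolmogorov flow, $\Omega=\cos 2\pi x_2$, which is unstable for $\ell>1$.

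**Theorem 4.** *On the torus, let $\omega\in C(\mathbb R;C^2)$ be a solution. Suppose $\omega(t_n^\pm)\to F_\pm(x_2)$ in $C^2$ along sequences $t_n^\pm\to\pm\infty$, where $F_\pm$ are Morse functions on the circle. Then the solution is a stationary shear flow. In particular, the heteroclinics conjecture is false for every $s>3$.*

We do not treat perturbations of non-shear steady states on the torus, and we do not prove loss of compactness in $L^2$.

### The method

For the hydrostatic Euler equations with $\omega=u_y$ and $\omega_y>0$, Cañulef-Aguilar [CA] found the identity
$$\frac{d}{dt}\int\frac{\omega\,\omega_x}{\omega_y}=\int\Big(u_x-\frac{\omega\,\omega_x}{\omega_y}\Big)^2 .$$
The left side involves the vorticity-weighted slope of the level curves. The right side is the squared derivative of the velocity along them.

Replacing the slope by the *angle* gives an exact identity for the full Euler equations, valid after the curves overturn (Lemma 5). A version for the polar angle of the deformation gradient is the rotation virial of [AS], used there to show that the flow map has unbounded gradient.

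The main new step is Proposition 8: in an incompressible flow, tangent vectors cannot rotate at a positive mean rate along non-contractible contours of bounded mean length. The identity then forces the mean pressure gradient to vanish, and this flattens the contours. The resulting energy condition is an analogue of Brenier's necessary condition for global hydrostatic solutions [B].

## 2. The monotone quantity

Let $\Phi_t$ be the flow map, lifted when needed to the universal cover $\widetilde M$, which is $\mathbb R\times[0,1]$ or $\mathbb R^2$. Put $A=Du$, and let $|A|$ be its operator norm. The map $\omega\mapsto u$ is bounded from $L^4$ to $W^{1,4}$. Also,
$$\sup_t\|u(t)\|_{W^{1,10}}<\infty, \tag{1}$$
since $\|\omega\|_\infty$ is conserved. Constants $C$ may depend on the initial datum.

Let $b_0$ be a continuous nowhere vanishing vector field on $M$ with a continuous argument. For a particle $p\in M$, put $b(t,p)=D\Phi_t(p)b_0(p)$. Let $\theta(t,p)$ be its continuous argument, and let $\tau=b/|b|$, regarded as a vector at $\Phi_t(p)$. Define
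$$\mathcal E(t)=\int_M\omega_0(p)\,\theta(t,p)\,dp .$$

**Lemma 5.** *We have*
$$\mathcal E'(t)=\int_M|A\tau|^2\,dx,\qquad \|\nabla P(t)\|_\infty^6\le C\,\mathcal E'(t).$$

*Proof.* In the positively oriented basis $(\tau,\tau^\perp)$, write $A=\begin{pmatrix}\alpha&\gamma\\ \beta&-\alpha\end{pmatrix}$. Since $\partial_tb=Ab$, we have $\partial_t\theta=\beta$. Also $\omega=\beta-\gamma$. Hence
$$\omega\,\partial_t\theta=(\alpha^2+\beta^2)+(-\alpha^2-\beta\gamma)=|A\tau|^2+\det A .$$
The function $\det A=\partial_2(u_2\partial_1u_1)-\partial_1(u_2\partial_2u_1)$ has integral zero. As $\Phi_t$ preserves area and vorticity, the identity follows.

The pressure solves $\Delta P=2\det A$, with $\partial_2P=0$ on the walls. Since $|\det A|\le|A\tau||A|$, elliptic regularity gives
$$\|\nabla P\|_\infty^3\le C\|\det A\|_3^3\le C\int|A\tau||A|^5\le C\|A\tau\|_2\|A\|_{10}^5 .$$
Now use (1). ∎

Until Section 6 we take $b_0=(1,0)$.

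## 3. Contours of bounded length do not spin

Let $\mathcal R$ be the set of common regular values of $\omega_0$ and $\omega_0|_{\partial M}$. It is open, and it has full measure by Sard's theorem. Call a particle $p$ *regular* if $\omega_0(p)\in\mathcal R$. Its *contour* $\gamma_p$ is its connected component in the level set of $\omega_0$. Let $L(t,p)$ be the length of $\Phi_t(\gamma_p)$.

Call $\omega_0$ **eddy-free** if $\nabla\omega_0\neq0$ almost everywhere, and every such contour is either an arc with endpoints on $\partial M$ or a closed curve homotopic to a horizontal circle.

The data in Theorem 2 are eddy-free. So are those in Theorem 1, because a contractible closed contour would enclose a critical point.

In Sections 3 and 4 we assume that $\omega_0$ is eddy-free and that the solution does not filament. Thus there are intervals $I_n$ and a constant $K$ with
$$|I_n|\to\infty,\qquad \frac1{|I_n|}\int_{I_n}\|\nabla\omega(t)\|_1\,dt\le K. \tag{2}$$

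By the coarea formula, almost every particle is regular. So the sets $G=\omega_0^{-1}(J)$, with $J\subset\mathcal R$ compact, exhaust $M$ up to a null set. The letter $G$ always denotes such a set, of positive area. The density
$$\mu(a)=\int_{\{\omega_0=a\}}\frac{ds}{|\nabla\omega_0|}$$
is bounded on $J$. Applying the coarea formula at times $0$ and $t$ gives
$$\int_GL(t,p)\,dp\le\int_J\mu(a)\,\mathcal H^1(\{\omega(t)=a\})\,da\le C_G\|\nabla\omega(t)\|_1. \tag{3}$$

### 3.1. Large winding forces small distance

**Lemma 6.** *There is an absolute constant $C_0$ with the following property. Let $p$ be a regular interior particle, lifted to $\widetilde M$. For almost every $q\in\widetilde M$, there is a determination $W(t,q)$ of $\arg(\Phi_tq-\Phi_tp)$, continuous in $t$, such that for all $t$ and all $0<r\le\ell/2$,*
$$|W(t,q)|>C_0\Big(1+\frac{L(t,p)}r\Big)\quad\Longrightarrow\quad|\Phi_tq-\Phi_tp|<r. \tag{4}$$

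*Proof.* Write $z=\Phi_tp$ and $L=L(t,p)$. We construct a cut $\Sigma_t\subset\mathbb R^2$ from $z$ to infinity, and a vertical unit vector $e$.

- If $\gamma_p$ is closed, let $\Sigma_t$ be the half of the lift of $\Phi_t(\gamma_p)$ that runs from $z$ to $x_1=+\infty$. Put $e=(0,1)$.
- If $\gamma_p$ is an arc, follow the lift of $\Phi_t(\gamma_p)$ from $z$ to one fixed material endpoint. Continue along the vertical half-line leaving the strip. Let $e$ point opposite to this half-line.

In both cases $\Sigma_t$ is a properly embedded half-line on which $x\cdot e$ is bounded above. Apart from the added half-line, its length in any open vertical strip of width $\ell$ is at most $L$.

The complement of $\Sigma_t$ is connected and simply connected. It carries a branch $w_t$ of $\arg(\cdot-z)$, which we normalize to lie in $(-\pi,\pi)$ when $x\cdot e$ is large. This branch jumps by $\pm2\pi$ across $\Sigma_t$. For $q\notin\Sigma_0$, set $W(t,q)=w_t(\Phi_tq)$. This is continuous in $t$, because the cut moves continuously and never meets $\Phi_tq$.

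Suppose $x=\Phi_tq$ satisfies $|x-z|\ge r$. By the one-dimensional area formula and Sard's theorem, we can choose:

- a circle centred at $x$, of radius in $(r/2,r)$, meeting $\Sigma_t$ transversally in at most $2(L+2r)/r$ points;
- a vertical line at distance less than $r/2$ from $x$, avoiding $z$, and meeting $\Sigma_t$ transversally in at most $L/r$ points, none of them on the circle.

Since $\mathbb R^2\setminus\Sigma_t$ is connected and unbounded, we can travel from $x$ to the circle, inside it, without meeting $\Sigma_t$. Then follow the circle to the line, and follow the line to infinity in the direction $e$.

The first two pieces lie in the open disc $B(x,r)$, which does not contain $z$. Along them, a continuous argument about $z$ has net change at most $\pi$. The same holds along the third piece. Counting the jumps,
$$|w_t(x)|\le3\pi+2\pi(3L/r+4).$$
This proves (4) with $C_0=11\pi$. ∎

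### 3.2. Short chords turn like tangent vectors

Fix $G$ and an integer $m\ge1$. Write $\mathbb E_n$ for the average over $(t,p)\in I_n\times G$. For a smooth field $v$, define
$$\Lambda v(x)=\sup_{y\ne x}\frac{|v(y)-v(x)|}{|y-x|},\qquad
D_\delta v(x)=\sup_{0<|y-x|\le\delta}\frac{|v(y)-v(x)-Dv(x)(y-x)|}{|y-x|},$$
where $y\in\widetilde M$. Put
$$X(t,p)=\theta(t+m,p)-\theta(t,p),\qquad \lambda(t,p)=\int_t^{t+m}\Lambda u(s,\Phi_sp)\,ds .$$
Then $|X|\le\lambda$.

For $q\ne p$, the chord $d(s)=\Phi_sq-\Phi_sp$ satisfies $|\dot d|\le\Lambda u(s,\Phi_sp)|d|$. So on $[t,t+m]$ its length changes by a factor of at most $e^\lambda$, and its argument changes by at most $\lambda$.

Given $\delta>0$, define
$$\varepsilon(t,p)=\sup\Big\{\big|[\arg d]_t^{t+m}-X(t,p)\big|:\ q\neq p,\ \min(|d(t)|,|d(t+m)|)<\delta\Big\}.$$
This function is lower semicontinuous, and $\varepsilon\le2\lambda$.

**Lemma 7.** *We have $\sup_n\mathbb E_n\lambda^2<\infty$. There is $\delta\in(0,\min(1,\ell)/2)$ such that $\limsup_n\mathbb E_n\varepsilon\le4$.*

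*Proof.* Morrey's inequality gives $\Lambda v\le C(\mathcal M|Dv|^3)^{1/3}+C\|Dv\|_4$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Hence $\|\Lambda v\|_4\le C\|Dv\|_4$. The first assertion follows from (1) and area preservation.

For each $R$, the set $\{u(t):\|\nabla\omega(t)\|_1\le R\}$ is precompact in $W^{1,4}$, since the corresponding vorticities are bounded in $W^{1,1}\cap L^\infty$. We have
$$D_\delta v\le D_\delta v'+2\Lambda(v-v'),$$
and $D_\delta v'\to0$ uniformly for each smooth $v'$. Using finite nets, we see that $\|D_\delta u(t)\|_4\to0$ uniformly on this set as $\delta\to0$. The remaining times form a fraction at most $K/R$ of $I_n$, and $\|D_\delta u(t)\|_4\le C$ always. Thus
$$\lim_{\delta\to0}\ \sup_n\frac1{|I_n|}\int_{I_n}\|D_\delta u(t)\|_4\,dt=0. \tag{5}$$

Write $e_\phi=(\cos\phi,\sin\phi)$. The angle $\theta(\cdot,p)$ solves
$$\dot\phi=e_\phi^\perp\cdot A(s,\Phi_sp)e_\phi .$$
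The right side is $\pi$-periodic in $\phi$, with Lipschitz constant at most $2|A|$. The difference of two solutions cannot cross a multiple of $\pi$. So their increments over any interval differ by at most $\pi$.

For a chord in the definition of $\varepsilon$, the angle $\arg d$ solves the same equation with an error at most $D_{\delta e^\lambda}u(s,\Phi_sp)$. Use Gronwall's inequality when $\lambda\le R$, and $\varepsilon\le2\lambda$ when $\lambda>R$. This gives
$$\varepsilon\le\pi+e^{2R}\int_t^{t+m}D_{\delta e^R}u(s,\Phi_sp)\,ds+\frac{2\lambda^2}R .$$
Take averages. Times $s\notin I_n$ contribute $O(1/|I_n|)$. Choose $R$ large, and then choose $\delta$ small using (5). Since $\pi<4$, the lemma follows. ∎

### 3.3. The trapping argument

The idea is as follows. Suppose $p$ spins. Then nearby particles wind around it, so Lemma 6 keeps them close, so they keep winding. Eventually they are squeezed into a region of too small an area.

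**Proposition 8.** *Let $[\theta]_{I_n}(p)$ be the increment of $\theta(\cdot,p)$ over $I_n$. Then*
$$\frac1{|I_n|}\int_M\big|[\theta]_{I_n}\big|\,dp\longrightarrow0 .$$

*Proof.* Fix $G$ and $m$, and take $\delta$ from Lemma 7. We claim that
$$\limsup_n\frac m{|I_n||G|}\int_G\big|[\theta]_{I_n}\big|\,dp\le4. \tag{6}$$
The proposition follows by letting $m\to\infty$ and then exhausting $M$. Indeed, $|\partial_t\theta|\le|A|$, so $M\setminus G$ contributes at most $C|M\setminus G|^{1/2}$.

Suppose (6) fails, and pass to a subsequence realizing the upper limit.

*Step 1: a stationary sequence.* Let $\sigma_n(p)\in\{\pm1\}$ be the sign of $[\theta]_{I_n}(p)$. Choose $(t,p)$ uniformly in $I_n\times G$, and form the random sequence
$$(X_k,\varepsilon_k,\lambda_k,L_k)=(\sigma_n X,\varepsilon,\lambda,L)(t+km,p),\qquad k\in\mathbb Z .$$
By (2), (3) and Lemma 7, its zeroth term has bounded first moments, and $X_0$ has bounded second moments. Shifting $k$ by one changes the law by $O(m/|I_n|)$ in total variation.

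The laws are therefore tight on $(\mathbb R^4)^{\mathbb Z}$, and a subsequence converges weakly to a stationary law. For this law,
$$\mathbb E\varepsilon_0\le4,\qquad\mathbb EL_0<\infty,\qquad\mathbb EX_0=\lim_n\mathbb E_nX_0 .$$
Moreover,
$$\mathbb E_nX_0=\frac m{|I_n||G|}\int_G\big|[\theta]_{I_n}\big|\,dp+O(1/|I_n|).$$
Hence $\mathbb E(X_0-\varepsilon_0)>0$.

*Step 2: a particle that spins steadily.* Put
$$S_j^+=\sum_{k=0}^{j-1}(X_k-\varepsilon_k),\qquad S_j^-=\sum_{k=-j}^{-1}(X_k-\varepsilon_k).$$
By Birkhoff's theorem, $S_j^+/j$ and $S_j^-/j$ converge almost surely to the same limit. This limit is positive with positive probability. Also $L_{\pm j}/j\to0$ almost surely.

Fix a sample sequence with these properties in the support of the limiting law. We can choose successively $j_0$, then $r\in(0,\delta)$, then $N\ge j_0$, such that
$$S_j^\pm>C_0(1+L_{\pm j}/\delta)\qquad(j_0\le j\le N), \tag{7}$$
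$$r\exp\Big(\sum_{|k|\le j_0}\lambda_k\Big)<\delta, \tag{8}$$
$$S_N^\pm>C_0(1+4L_{\pm N}/r). \tag{9}$$
Here $j_0$ is chosen so that the inequality in (7) holds for all $j\ge j_0$.

These finitely many strict inequalities define an open set of positive limiting probability. So for some large $n$ they hold for an actual pair $(t,p)\in I_n\times G$, with $p$ interior. Fix this pair.

*Step 3: contradiction with incompressibility.* Let $q$ be as in Lemma 6, and write
$$d_k=|\Phi_{t+km}q-\Phi_{t+km}p|,\qquad W_k=\sigma_n(p)\,W(t+km,q).$$
By the definition of $\varepsilon$,
$$W_{k+1}-W_k\ge X_k-\varepsilon_k\qquad\text{whenever }\min(d_k,d_{k+1})<\delta. \tag{10}$$
Assume $d_0<r$. By (8), $d_k<\delta$ for $|k|\le j_0$.

Suppose $W_0\ge0$. If $j_0\le j\le N$ and $d_0,\dots,d_{j-1}<\delta$, then (10) gives $W_j\ge S_j^+$. By (7) and (4), $d_j<\delta$. Induction therefore gives $W_N\ge S_N^+$. Now (9) and (4) give $d_N<r/4$.

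If $W_0\le0$, the same induction backwards in time gives $W_{-N}\le-S_N^-$, and so $d_{-N}<r/4$.

Thus, up to a null set,
$$\{q:d_0<r\}\subset\{q:d_N<r/4\}\cup\{q:d_{-N}<r/4\}.$$
The flow preserves area in $\widetilde M$, and $r<1/2$. So the left side has area at least $\pi r^2/2$, while the right side has area at most $\pi r^2/8$. This contradiction proves (6). ∎

## 4. The contours become flat

Orient a closed contour from left to right, and define its mean height
$$h(p)=\frac1\ell\oint_{\gamma_p}x_2\,dx_1 .$$
On the torus we use the lift through $p$. The stream function is single-valued, so
$$\oint_{\Phi_t(\gamma_p)}(u_2\,dx_1-u_1\,dx_2)=0. \tag{11}$$
Consequently $\Phi_t(\gamma_p)$ has mean height $h(p)$ at all times. By Green's theorem, the mean height of such a simple curve lies between its lowest and highest heights.

**Proposition 9.** *Under (2), almost every particle lies on a closed contour. Along a subsequence there are times $t_n\in I_n$ such that $(\Phi_{t_n}p)_2\to h(p)$ for almost every $p$.*

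*Proof.* By Proposition 8, the increment of $\mathcal E$ over $I_n$ is $o(|I_n|)$. Lemma 5 and Hölder's inequality give
$$\frac1{|I_n|}\int_{I_n}\|\nabla P\|_\infty\,dt\to0. \tag{12}$$

Let $O(t,p)$ be the diameter of the set of values of $u(t)$ on $\Phi_t(\gamma_p)$. It is uniformly bounded. Take two particles of $\gamma_p$, and lift them along a subarc of the contour. Their separation $d$ satisfies $|d(s)|\le L(s,p)$ and $|\ddot d|\le2\|\nabla P\|_\infty$. Taylor's formula gives, for every $m>0$,
$$O(t,p)\le\frac{L(t,p)+L(t+m,p)}m+2\int_t^{t+m}\|\nabla P(s)\|_\infty\,ds .$$
Use this whenever $[t,t+m]\subset I_n$. By (2), (3) and (12),
$$\limsup_n\frac1{|I_n|}\int_{I_n}\int_GO\,dp\,dt\le\frac{2C_GK}m .$$
Let $m\to\infty$ and exhaust $M$. By Chebyshev's inequality, there are $t_n\in I_n$ with
$$\|\nabla\omega(t_n)\|_1\le3K,\qquad\int_MO(t_n,p)\,dp\to0 .$$
Along a subsequence, $O(t_n,\cdot)\to0$ almost everywhere, $\omega(t_n)\to\omega_\infty$ in $L^4$, and $u(t_n)\to u_\infty$ uniformly.

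If $\gamma_p$ is an arc, then $|u_2(t,\Phi_tp)|\le O(t,p)$, since $u_2$ vanishes at its endpoints. If $\gamma_p$ is closed, subtracting the constant vector $u(t,\Phi_tp)$ in (11) gives
$$\ell\,|u_2(t,\Phi_tp)|\le O(t,p)\,L(t,p).$$
By (3), $L(t_n,\cdot)$ is bounded in $L^1(G)$ for each $G$. So $u_2(t_n)\to0$ in measure, and $u_\infty=(U(x_2),0)$ with $U$ continuous.

The function $\omega_\infty=-U'$ has the same distribution as $\omega_0$, whose level sets are null. Hence $U$ is constant on no interval. By compactness, for each $\eta>0$ the oscillation of $U$ on intervals of length $\eta$ has a positive lower bound. Since $O(t_n,p)\to0$, the vertical extent of $\Phi_{t_n}(\gamma_p)$ tends to zero for almost every $p$.

For closed contours this gives the asserted convergence. For arcs it gives $\operatorname{dist}(\Phi_{t_n}p,\partial M)\to0$. By area preservation and Fatou's lemma, this can hold only on a null set. ∎

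## 5. Proofs of the filamentation theorems

### Proof of Theorem 1(a)

Suppose the solution does not filament. Then $\omega_0$ is constant on each wall. Otherwise it would take a value in $\mathcal R$ at a boundary point, and all nearby particles would lie on arcs, contradicting Proposition 9.

There are no interior critical points, so $\omega_0$ attains its minimum only on one wall and its maximum only on the other. Using the symmetry $\omega\mapsto-\omega(-x_1,x_2)$, assume that the minimum is on the bottom.

On the interior, $\omega_0$ is a proper submersion onto an open interval, hence a trivial fibration. Each level set is therefore a single non-contractible circle, and
$$h(p)=\ell^{-1}\big|\{\omega_0<\omega_0(p)\}\big| .$$
It follows that $h$ has the same distribution as $x_2$, and that $\omega_0=F(h)$ with $F$ continuous and strictly increasing.

Let $Q(y)=\int_0^yF$, which is strictly convex. Since $\int Q(h)=\int Q(x_2)$,
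$$\mathcal D:=\int_M(h-x_2)\,\omega_0\,dx=\int_M\big[Q(x_2)-Q(h)-Q'(h)(x_2-h)\big]\,dx\ge0. \tag{13}$$
Equality holds only if $h\equiv x_2$, in which case $u_0$ is a shear flow.

On the other hand, integration by parts gives $\frac d{dt}\int x_2\,\omega=\int u_2\,\omega=0$. By Proposition 9,
$$\int_Mx_2\,\omega_0=\int_M(\Phi_{t_n}p)_2\,\omega_0(p)\,dp\longrightarrow\int_Mh\,\omega_0 .$$
So $\mathcal D=0$, and $u_0$ is a shear flow. ∎

### Proof of Theorem 2

(a) The area between the curves $\{H_2=y\}$ and $\{H_2=y'\}$ is $\ell(y'-y)$. Hence $h=H_2+h_0$ for a constant $h_0$, and $h_0=0$ in the channel. Thus $\omega_0=F(h-h_0)$. If the solution does not filament, Proposition 9 and dominated convergence give
$$\|\omega(t_n)-F(x_2-h_0)\|_2=\big\|F(h-h_0)-F\big((\Phi_{t_n})_2-h_0\big)\big\|_2\to0 .$$

(b) Kinetic energy is conserved, translation invariant, and continuous in $\omega\in L^2$. This gives the first assertion, and openness.

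Suppose the energy were constant on a nonempty open subset of $\mathcal O_F$. This subset contains a non-shear vorticity $\omega_0$, since any shear in it can be deformed inside a small disc where its gradient does not vanish.

Differentiate the energy along the Hamiltonian flow of an interior test function $\chi$. This gives $\int\chi\,u_0\cdot\nabla\omega_0=0$ for every such $\chi$. So $\omega_0$ is stationary and does not filament. By (a) it is a shear vorticity, a contradiction.

(c) Take $H(x)=(x_1,x_2+f(x_1))$. Expand
$$F(x_2)=\sum_{j\ne0}F_je^{2\pi ijx_2},\qquad e^{2\pi ijf(x_1)}=\sum_kc_{jk}e^{2\pi ikx_1/\ell}.$$
Then $\sum_k|c_{jk}|^2=1$. Also $|c_{j0}|<1$ for $j\neq0$, because $f$ is nonconstant. Therefore
$$\|u_0\|_2^2=\frac\ell{4\pi^2}\sum_{j\ne0}\sum_k\frac{|F_j|^2|c_{jk}|^2}{j^2+k^2/\ell^2}<\frac\ell{4\pi^2}\sum_{j\ne0}\frac{|F_j|^2}{j^2}.$$
The right side is the corresponding quantity for $F$, so (b) applies. ∎

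### Proof of Corollary 3

Approximate the shear vorticity in $C^\infty$ by a nonconstant polynomial $F$ in the channel, or by a nonzero trigonometric polynomial $F$ of mean zero on the torus. In the channel, apply Theorem 2(b). On the torus, apply Theorem 2(c) with $f=\epsilon\sin(2\pi x_1/\ell)$ and let $\epsilon\to0$. ∎

## 6. The growth rate: proof of Theorem 1(b)

As in Section 5, assume that $\omega_0$ has its minimum on the bottom wall. The level sets $\gamma_a=\{\omega(t)=a\}$ are non-contractible circles; let $L_a$ be their lengths. By (13), $\mathcal D>0$.

The function $\mu(a)=\oint_{\gamma_a}ds/|\nabla\omega|$ is the density of the distribution of $\omega$. It is therefore independent of $t$, and it is bounded by a constant $\mu_*$.

The field $b=(\partial_2\omega,-\partial_1\omega)$ is transported by $D\Phi_t$. It never vanishes, and it points to the right on the bottom wall. So it has a continuous argument $\theta$ vanishing on that wall. We use this field in Lemma 5, and regard $\theta$ as a function of position.

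*Upper bound for $\mathcal E$.* We use Hopf's secant argument. Consider pairs $(x,x')$ on the same lifted contour, with $x'$ between $x$ and $x+(\ell,0)$. These pairs form a simply connected space. So $\arg(x'-x)$ has a continuous determination equal to $\theta$ on the diagonal.

At $x'=x+(\ell,0)$ this angle lies in $2\pi\mathbb Z$. It is therefore constant, and it is zero on the bottom wall. If $x$ is a lowest point of its contour, all chords from $x$ lie in the closed upper half-plane. Hence $\theta(x)\in[0,\pi]$.

The curvature of a contour is at most $|\nabla^2\omega|/|\nabla\omega|$. Thus
$$\sup_{\gamma_a}|\theta|\le\pi+\oint_{\gamma_a}\frac{|\nabla^2\omega|}{|\nabla\omega|}\,ds .$$
By the coarea formula,
$$|\mathcal E(t)|\le\|\omega_0\|_\infty\big(\pi|M|+\mu_*\|\nabla^2\omega(t)\|_1\big). \tag{14}$$

*Lower bound for $\mathcal E'$.* Let $\Gamma(a)$ be the circulation along $\gamma_a$, and $\Gamma_0$ the circulation along the bottom wall. Both are conserved. Stokes' theorem gives
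$$\Gamma(F(y))=\Gamma_0-\ell Q(y),\qquad\int_Mu_1=\Gamma_0-\int_M(1-x_2)\,\omega .$$
Also $\int_MQ(h)=\int_M(1-h)\,\omega_0$, and $\int x_2\omega$ is conserved. Therefore, at every time,
$$\int_M\big(\Gamma(\omega)-\ell u_1\big)\,dx=\ell\mathcal D .$$

For $x\in\gamma_a$,
$$|\Gamma(a)-\ell u_1(x)|=\Big|\oint_{\gamma_a}(u-u(x))\cdot\tau\,ds\Big|\le L_a\oint_{\gamma_a}|A\tau|\,ds .$$
Hölder's inequality gives $L_a^4\le\mu_*^3\oint_{\gamma_a}|\nabla\omega|^3ds$. So the function $x\mapsto L_{\omega(x)}$ has $L^4$ norm at most $\mu_*\|\nabla\omega\|_4$. Using the coarea formula again,
$$\ell\mathcal D\le\mu_*\int_ML_{\omega(x)}|\nabla\omega||A\tau|\,dx\le\mu_*^2\|\nabla\omega\|_4^2\,\|A\tau\|_2 .$$
The Gagliardo–Nirenberg inequality $\|\nabla\omega\|_4^2\le C\|\omega\|_\infty\|\omega\|_{H^2}$ now yields
$$\mathcal E'(t)\ge c\,\|\omega(t)\|_{H^2}^{-2}. \tag{15}$$

Put $N(t)=\sup_{0\le s\le t}\|\omega(s)\|_{H^2}$, so that $N(t)\ge N(0)>0$. By (14) and (15),
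$$ct\,N(t)^{-2}\le\mathcal E(t)-\mathcal E(0)\le CN(t).$$
This is the asserted bound. ∎

## 7. No connections between shear flows: proof of Theorem 4

The set of critical values of $\omega(t)$ is independent of $t$. By $C^1$ convergence, it is contained in the finite set of critical values of $F_+$, and also in that of $F_-$.

*Claim.* For large $n$, the slope $\zeta=-\partial_1\omega/\partial_2\omega$ at time $t_n^\pm$ extends continuously to $M$, and it tends to zero uniformly.

Outside small fixed bands around the critical heights of $F_\pm$, this follows from $C^1$ convergence. In the band around a critical height $y_0$, we have $|\partial_2^2\omega|\ge c>0$ for large $n$. So $\{\partial_2\omega=0\}$ is there a graph $x_2=\eta(x_1)$, converging to $x_2=y_0$.

The maximum and minimum of $\omega$ on this graph are critical values of $\omega$, and both tend to $F_\pm(y_0)$. There are only finitely many critical values, so they coincide for large $n$. Hence $\nabla\omega=0$ on the whole graph, and
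$$\nabla\omega=(x_2-\eta)V,\qquad V=\int_0^1\partial_2\nabla\omega\big(x_1,\eta+s(x_2-\eta)\big)\,ds .$$
Here $|V_2|\ge c$ and $V_1\to0$ uniformly. Since $\zeta=-V_1/V_2$, the claim follows. We also see that the critical set of $\omega$ is a finite union of curves.

Apply Lemma 5, whose proof is valid at this regularity, starting at time $t_n^-$ with $b=(1,\zeta)$ and $\theta=\arctan\zeta=o(1)$. The transported field stays tangent to the level sets. So at time $t_n^+$ it is parallel to $(1,\zeta)$ off the critical set, and hence everywhere by continuity.

At that time $\theta$ is continuous and uniformly within $o(1)$ of $\pi\mathbb Z$. Since $M$ is connected, $\theta$ is within $o(1)$ of a single constant. Since $\int_M\omega=0$, this constant does not contribute to $\mathcal E$. Thus
$$\int_{t_n^-}^{t_n^+}\int_M\frac{|A\nabla^\perp\omega|^2}{|\nabla\omega|^2}\,dx\,dt=\mathcal E(t_n^+)-\mathcal E(t_n^-)\longrightarrow0 .$$

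The integrand is nonnegative and independent of $n$, so it vanishes almost everywhere. By Lemma 5, $\nabla P\equiv0$. Every particle then keeps its velocity, and $\|u_2(t)\|_\infty$ is constant in time. This constant is zero, because $u_2(t_n^+)\to0$ uniformly. Hence $u$ is a stationary shear flow.

Finally, $H^s\subset C^2$ for $s>3$. So no orbit in $H^s$ joins $\cos2\pi x_2$ to $-\cos2\pi x_2$. ∎
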